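\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bF}{\boldsymbol{f}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\tA}{{\mathbb A}}
\newcommand{\tD}{{\mathbb D}}
\newcommand{\tI}{{\mathbb I}}
\newcommand{\tP}{{\mathbb P}}
\newcommand{\tS}{{\mathbb S}}
\newcommand{\tT}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
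\newcommand{\head}[1]{\par\medskip{\bfseries #1}}
\newcommand{\stage}[1]{\par\smallskip{\itshape #1}}

\begin{document}

\begin{center}
{\LARGE Solvability of a steady boundary-value problem for one-temperature viscous compressible heat-conducting multifluids with an arbitrary adiabatic exponent $\gamma>1$\par}

\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We study steady flows of a multi-velocity, one-temperature mixture of viscous compressible heat-conducting fluids in a bounded three-dimensional domain with no-slip walls. The pressures are $\rho_i^\gamma+\rho_i\theta$ and the matrix of total viscosities is triangular. For every $\gamma>1$ and data of any size we construct a weak solution satisfying the total energy equation up to the boundary, under an explicit growth condition on the heat conductivity. For this mixture model existence was known for $\gamma>3$. The theorem also extends the known range of $\gamma$ for a single fluid. The main step is an estimate of $\rho|\bu|^s$, with $s>3$, obtained from the momentum equation on boundary boxes of size $\sqrt r\times\sqrt r\times r$.
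\end{abstract}

\tableofcontents

\section{Introduction}

In a multi-velocity mixture every constituent has its own density, velocity and pressure. The constituents exchange momentum and heat, and the viscous stress of each depends on the velocities of the others. Steady heat-conducting flows of such mixtures were constructed by Kucher, Mamontov and Prokudin \cite{KMP} in a model without viscous heating. The complete one-temperature model for two constituents was treated by Mamontov and Prokudin \cite{MP}, and their paper is our starting point. They assume constant viscosities with a triangular matrix of total viscosities, pressures $\rho_i^\gamma+\rho_i\theta$, heat conductivity of order $1+\theta^m$, and
\begin{equation}\label{old}
\gamma>3,\qquad m>\frac23\cdot\frac{6\gamma^2-7\gamma+3}{2\gamma^2-5\gamma+1}\quad(>2).
\end{equation}
General viscosity matrices were admitted later \cite{MP17}, \cite{Pr}. To our knowledge those results concern a different model, in which all constituents are transported by a mean velocity. We know of no improvement of \eqref{old} for the model of \cite{MP}.

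Smaller exponents have been reached for a single fluid. There one distinguishes weak solutions, which satisfy the total energy equation, from variational entropy solutions, for which that equation is replaced by its integral over the domain and an entropy inequality. For viscosities of order $1+\theta$, the latter exist for all $\gamma>1$ and suitable $m$ (see \cite{NP2}, \cite{JNP} and the survey \cite{MPZ}). Weak solutions require integrability of the energy flux, in particular of $\rho|\bu|^3$, and their known range is smaller.

For constant viscosities, Mucha and Pokorn\'y \cite{MuPo} obtained weak solutions when $\gamma>7/3$. Kreml, Piasecki, Pokorn\'y and Sk\v r\'\i\v sovsk\'y \cite{KPPS} improved this to
\begin{equation}\label{kpps}
\gamma>\frac53,\qquad m>\frac{3\gamma-1}{3\gamma-5}.
\end{equation}
They also announce a sequel on smaller $\gamma$, which we have not seen. For viscosities of order $1+\theta$, weak solutions are known for $\gamma>4/3$ under the no-slip condition (Novotn\'y and Pokorn\'y \cite{NP2}; see \cite[Theorem 1]{MPZ}) and for $\gamma>5/4$ under the slip condition (Jessl\'e, Novotn\'y and Pokorn\'y \cite{JNP}). The range $\gamma>5/4$ is claimed for the no-slip condition in \cite{Zh}, but the boundary estimate of that paper is questioned in \cite{MPZ}.

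We obtain weak solutions for \emph{every} $\gamma>1$ under the no-slip condition. The number of constituents is arbitrary, and the viscosities may be constant or depend on the temperature. We keep the triangularity assumption of \cite{MP}, which is void for one fluid. Whether it can be removed is not settled here.

Several ingredients come from earlier work. The basic bounds are read from the entropy and energy balances, as in \cite{NP1}, \cite{KPPS}. Radial test functions in the momentum equation go back to Plotnikov and Soko\l owski \cite{PS} and Frehse, Steinhauer and Weigant \cite{FSW}. Our test function in the normal direction is a variant of those in \cite{FSW}, \cite{NP2}, \cite{MPZ}. Local bounds for the kinetic energy were used to reach $\gamma>1$ in barotropic problems by Jiang and Zhou \cite{JZ} and Plotnikov and Weigant \cite{PW}. Compactness of the densities follows the method of Lions \cite{Li} and Feireisl \cite{Fe}, applied to one constituent after another as in \cite{MP}.

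The new ingredient is Theorem 6.1. At distance $r$ from the wall, we bound the concentration of kinetic energy on small cubes by the geometric mean of two integrals over a box of size $\sqrt r\times\sqrt r\times r$: that of the normal momentum flux and that of the kinetic energy. On each box this gives a closed inequality for a moment of the velocity of order greater than three. The resulting bounds are summable for every $\gamma>1$.

We use the conventions $(\boldsymbol a\otimes\boldsymbol b)_{kl}=a_kb_l$, $(\dv\tA)_k=\sum_l\partial_lA_{kl}$ and $\tA:{\mathbb B}=\sum_{k,l}A_{kl}B_{kl}$. The symmetric part of $\nabla\bu$ is $\tD(\bu)$, and its trace-free part is $\tD^\circ(\bu)$. The norms of $L_s(\Omega)$ and $W^1_s(\Omega)$ are $\|\cdot\|_s$ and $\|\cdot\|_{1,s}$, and $s'=s/(s-1)$. Integrals without a stated domain are over $\Omega$. We write $X\lesssim Y$ for $X\le CY$. Unless otherwise indicated, $C$ depends only on the data and on fixed exponents, and not on regularization parameters.

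\section{Statement of the problem and the main result}

Let $\Omega\subset{\mathbb R}^3$ be a bounded domain with outer normal $\bn$, and let $n\ge1$. The unknowns are densities $\rho_i\ge0$ and velocities $\bu_i$, $i=1,\dots,n$, and a temperature $\theta>0$. Problem $\cH$ consists of the equations
\begin{gather}
\dv(\rho_i\bu_i)=0,\label{cont}\\
\dv(\rho_i\bu_i\otimes\bu_i)+\nabla p_i-\dv\tP_i=\rho_i\bF_i+\bJ_i,\label{mom}\\
\dv\Big(\sum_i\big[(\rho_iE_i+p_i)\bu_i-\tP_i\bu_i\big]-\kappa(\theta)\nabla\theta\Big)=\sum_i\rho_i\bF_i\cdot\bu_i\label{en}
\end{gather}
in $\Omega$, together with the conditions
\begin{equation}\label{bc}
\bu_i=0,\quad \kappa(\theta)\nabla\theta\cdot\bn+L(\theta)(\theta-\widehat\theta)=0\quad\text{on }\partial\Omega,\qquad \int\rho_i=M_i.
\end{equation}
The forces $\bF_i$, the outer temperature $\widehat\theta$ and the masses $M_i>0$ are given. The constitutive relations are
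\begin{gather*}
p_i=\rho_i^\gamma+\rho_i\theta,\qquad E_i=\frac{|\bu_i|^2}2+\frac{\rho_i^{\gamma-1}}{\gamma-1}+\theta,\qquad \bJ_i=\sum_ja_{ij}(\bu_j-\bu_i),\\
\tP_i=\sum_j\big(\lambda_{ij}(\theta)\dv\bu_j\,\tI+2\mu_{ij}(\theta)\tD(\bu_j)\big),
\end{gather*}
with constants $a_{ij}=a_{ji}\ge0$.

The viscosities are locally Lipschitz on $[0,\infty)$. For some $c_0,c_1>0$ and $\alpha\in[0,1]$, and for all $\theta\ge0$, $\xi\in{\mathbb R}^n$, they satisfy
\begin{equation}\label{visc}
\sum_{i,j}\mu_{ij}\xi_i\xi_j\ge c_0|\xi|^2,\quad \sum_{i,j}(3\lambda_{ij}+2\mu_{ij})\xi_i\xi_j\ge0,\quad |\lambda_{ij}|+|\mu_{ij}|\le c_1(1+\theta)^\alpha.
\end{equation}
The matrix of total viscosities $\nu_{ij}=\lambda_{ij}+2\mu_{ij}$ is triangular:
\begin{equation}\label{tri}
\nu_{ij}=0\quad\text{for }j>i.
\end{equation}
The functions $\kappa$ and $L$ are locally H\"older continuous on $[0,\infty)$, and
\begin{equation}\label{heat}
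c_0\le\frac{\kappa(\theta)}{(1+\theta)^m}\le c_1,\qquad c_0\le\frac{L(\theta)}{(1+\theta)^l}\le c_1,\qquad 0\le l\le m-1.
\end{equation}
It follows from \eqref{visc} that
\begin{equation}\label{coer}
\sum_i\tP_i:\nabla\bu_i\ge2c_0\sum_i|\tD^\circ(\bu_i)|^2,\qquad \nu_{ii}\ge\frac43c_0.
\end{equation}
We write $\bu=(\bu_1,\dots,\bu_n)$ and $q_0=6m/(3m+1)$. We always have $m>1$, so that $3/2<q_0<2$.

\head{Definition 2.1.} {\it A weak solution of Problem $\cH$ consists of non-negative $\rho_i\in L_\gamma(\Omega)$, fields $\bu_i\in\mathring W^1_{q_0}(\Omega)$ and a function $\theta>0$ with $\theta^{m/2},\ln\theta\in W^1_2(\Omega)$, such that
$$(p_i+\rho_i|\bu_i|^2+|\tP_i|)(1+|\bu_i|)\in L_1(\Omega)$$
and the following hold.
\begin{enumerate}
\item[$(\cH1)$] $\int\rho_i=M_i$, and $\int\rho_i\bu_i\cdot\nabla\psi=0$ for all $\psi\in C^\infty(\overline\Omega)$.
\item[$(\cH2)$] The equations \eqref{mom} hold in the sense of distributions in $\Omega$.
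\item[$(\cH3)$] For all $\eta\in C^\infty(\overline\Omega)$,
$$\int\Big(\kappa(\theta)\nabla\theta-\sum_i\big[(\rho_iE_i+p_i)\bu_i-\tP_i\bu_i\big]\Big)\cdot\nabla\eta+\int_{\partial\Omega}L(\theta)(\theta-\widehat\theta)\eta=\sum_i\int\rho_i\bF_i\cdot\bu_i\,\eta.$$
\end{enumerate}}

\head{Theorem 2.2.} {\it Let $\partial\Omega\in C^2$ and let \eqref{visc}--\eqref{heat} hold. Assume one of the following:
\begin{align*}
&{\rm(a)}\quad \gamma>1,\quad m\ge\frac{5(1+2\alpha)\gamma}{3(\gamma-1)};\\
&{\rm(b)}\quad \alpha=0,\quad\gamma\ge2,\quad m>\max\Big\{1,\frac{\gamma+1}{3\gamma-5}\Big\}.
\end{align*}
Then Problem $\cH$ has a weak solution for all $M_i>0$, all $\bF_i\in L_\infty(\Omega)$ and every positive $\widehat\theta\in C^1(\partial\Omega)$. In case {\rm(b)} the solution has $\bu_i\in\mathring W^1_2(\Omega)$, and also $\rho_i\in L_{2\gamma}(\Omega)$ if $\gamma\ge3$.}

\head{Remark 2.3.} {\it The problem of \cite{MP} has $n=2$, constant viscosities, $\kappa=2(1+\theta^m)$ and $L=1+\theta^{m-1}$. Definition 2.1 implies $\theta\in L_{3m}(\Omega)\cap L_{2m}(\partial\Omega)$, and $\theta\in W^1_2(\Omega)$ when $m\ge2$. Hence case {\rm(b)} contains the theorem of \cite{MP}, including its function classes. With constant viscosities, case {\rm(a)} admits $\gamma=5/3$ for $m\ge25/6$ and $\gamma=7/5$ for $m\ge35/6$.}

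\head{Remark 2.4.} {\it For $n=1$ and $\alpha=0$, our set of exponents strictly contains \eqref{kpps}: use {\rm(a)} for $\gamma<2$ and {\rm(b)} for $\gamma\ge2$. For $n=1$ and $\alpha=1$, the gain over \cite{NP2} is the interval $1<\gamma\le4/3$; for larger $\gamma$ that paper generally allows smaller $m$. We do not claim that our conditions on $m$ are optimal.}

\medskip
The proof uses two parameters $\delta,\varepsilon\in(0,1]$. Put
$$\pi_\delta(\rho)=\rho^\gamma+\delta\rho^8,\qquad H_\delta(\rho)=\frac{\rho^\gamma}{\gamma-1}+\frac{\delta\rho^8}7,$$
so that $\pi_\delta=\rho H_\delta'-H_\delta$. Problem $\cH_\delta$ is obtained from Problem $\cH$ by setting
\begin{equation}\label{pdelta}
p_i=\pi_\delta(\rho_i)+\rho_i\theta,\qquad \rho_iE_i=\rho_i\Big(\frac{|\bu_i|^2}2+\theta\Big)+H_\delta(\rho_i)
\end{equation}
and evaluating the viscosities at $\min\{\theta,1/\delta\}$. Its weak solutions are defined as in Definition 2.1.

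In Problem $\cH_{\delta,\varepsilon}$ we keep \eqref{pdelta} and evaluate the viscosities at $\min\{\omega_\varepsilon*|\theta|,1/\delta\}$. Here $\omega_\varepsilon$ is a standard mollifier and $\theta$ is extended by zero. We add diffusion to the mass fluxes,
$$\bw_i=\rho_i\bu_i-\varepsilon\nabla\rho_i,$$
and use these fluxes in all convective terms, in the manner of Brenner's model (see \cite{FV}). For the fixed-point argument we include a parameter $t\in(0,1]$. Problem $\cH^t_{\delta,\varepsilon}$ reads
\begin{gather}
\dv\bw_i=0,\qquad \nabla\rho_i\cdot\bn|_{\partial\Omega}=0,\qquad\int\rho_i=M_i,\label{conte}\\
-\dv\tP_i=t\big(\rho_i\bF_i+\bJ_i-\dv(\bu_i\otimes\bw_i)-\nabla p_i\big),\qquad\bu_i|_{\partial\Omega}=0,\label{mome}\\
-\dv(\kappa(\theta)\nabla\theta)=t\Big(\cD-\sum_i(\bw_i\cdot\nabla\theta+\rho_i\theta\dv\bu_i)\Big),\label{ene}\\
\kappa(\theta)\nabla\theta\cdot\bn+L(\theta)(\theta-\widehat\theta_t)=0\quad\text{on }\partial\Omega,\qquad\widehat\theta_t=t\widehat\theta+1-t,\label{bce}
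\end{gather}
where
$$\cD=\sum_i\tP_i:\nabla\bu_i+\frac12\sum_{i,j}a_{ij}|\bu_i-\bu_j|^2+\varepsilon\sum_iH_\delta''(\rho_i)|\nabla\rho_i|^2\ge0.$$
Problem $\cH_{\delta,\varepsilon}$ is the case $t=1$. It is solved in sections 3 and 4. Section 5 proves a compactness lemma and lets $\varepsilon\to0$. Section 6 contains the main estimate and can be read independently. Section 7 lets $\delta\to0$.

\section{A priori estimates for the regularized problem}

\head{Definition 3.1.} {\it A strong solution of Problem $\cH^t_{\delta,\varepsilon}$ has $\rho_i,\bu_i\in W^2_s(\Omega)$ for all $s<\infty$ and $\theta\in C^1(\overline\Omega)$, with $\rho_i,\theta>0$ on $\overline\Omega$. It satisfies \eqref{conte}, \eqref{mome} almost everywhere and \eqref{ene}, \eqref{bce} in the variational sense.}

\head{Lemma 3.2.} {\it Let $\bu_i\in C^1(\overline\Omega)$ vanish on $\partial\Omega$. Then \eqref{conte} has a unique solution $\rho_i$. It belongs to $W^2_s(\Omega)$ for all $s<\infty$ and is positive on $\overline\Omega$. The map $\bu_i\mapsto\rho_i$ is continuous in $C^1(\overline\Omega)$, and
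\begin{gather}
\|\ln\rho_i\|_\infty\le C(\varepsilon,\|\bu_i\|_6),\qquad\|\bw_i\|_s\lesssim\|\rho_i\bu_i\|_s\quad(1<s<\infty),\label{flux}\\
\int b(\rho_i)\dv\bu_i=-\varepsilon\int\frac{b'(\rho_i)}{\rho_i}|\nabla\rho_i|^2\quad\text{for }b\in C^1(0,\infty).\label{rene}
\end{gather}}

\head{Proof.} We omit $i$. The kernel of $\rho\mapsto\dv(\rho\bu-\varepsilon\nabla\rho)$ with the no-flux condition is spanned by one positive function \cite{DV}. Elliptic regularity and Hopf's lemma give the regularity and the positivity on $\overline\Omega$. The field $\bw$ is the Helmholtz projection of $\rho\bu$, and this projection is bounded in $L_s(\Omega)$. Testing with $\Phi(\rho)$, where $\Phi'=b'/\rho$, gives \eqref{rene}.

Let $U$ be one of the sets $\{\ln\rho>c\}$, $\{\ln\rho<c\}$. Taking $\Phi'=\rho^{-2}$ on the corresponding half-line and $\Phi'=0$ elsewhere, we get
$$\varepsilon^2\int_U|\nabla\ln\rho|^2\le\int_U|\bu|^2\le\|\bu\|_6^2|U|^{2/3}.$$
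Stampacchia's iteration, started from a median of $\ln\rho$, bounds the oscillation of $\ln\rho$ by $C\|\bu\|_6/\varepsilon$. Since the mass is fixed, \eqref{flux} follows. Continuity follows from uniqueness and the $W^2_s$ estimates. $\square$

\head{Lemma 3.3.} {\it Let $1<\sigma\le2$, $\rho,\theta\ge0$ and $\int\rho=M_i$. Suppose that $p=\pi_\delta(\rho)+\rho\theta$ belongs to $L_\sigma(\Omega)$ and $\nabla p=\dv\tA+\bg$. Then
$$\|p\|_\sigma\lesssim1+\|\theta\|_1+\|\tA\|_\sigma+\|\bg\|_\sigma.$$
If $\sigma<3/2$, the last norm may be replaced by $\|\bg\|_1$.}

\head{Proof.} Let $p_\Omega$ be the mean of $p$. The Bogovskii operator is a bounded right inverse of $\dv$ from the mean-zero functions in $L_{\sigma'}$ to $\mathring W^1_{\sigma'}$ (see \cite{NS}). By duality, $\|p-p_\Omega\|_\sigma\lesssim\|\tA\|_\sigma+\|\bg\|_\sigma$. If $\sigma<3/2$, then $W^1_{\sigma'}\subset L_\infty$ and $\|\bg\|_1$ suffices.

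The set $\{\rho\le2M_i/|\Omega|\}$ has measure at least $|\Omega|/2$, and $p\lesssim1+\theta$ there. Integration over this set gives $p_\Omega\lesssim1+\|\theta\|_1+\|p-p_\Omega\|_1$. $\square$

\head{Lemma 3.4.} {\it For a strong solution of Problem $\cH^t_{\delta,\varepsilon}$ put $A=1+t\sum_i\int\rho_i|\bu_i|$. Then
\begin{gather}
t\|\nabla\bu\|_{q_0}^2+\|\theta\|_{3m}\lesssim A,\qquad\|\theta^{m/2}\|_{1,2}+\|\ln\theta\|_{1,2}\lesssim A^m,\label{basic}\\
\|\nabla\bu\|_2\lesssim t\sum_i\|\rho_i(1+\theta)\|_2,\label{kin}\\
A+\|\nabla\bu\|_2+\sum_i\|p_i\|_2\le C(\delta).\label{delta}
\end{gather}
The constants do not depend on $\varepsilon$ or $t$.}

\head{Proof.}
\stage{Stage 1: energy and entropy.} Test \eqref{mome} with $\bu_i$ and sum over $i$. The convective terms vanish, and \eqref{rene} with $b=\pi_\delta$ gives
\begin{equation}\label{id1}
(1-t)\sum_i\int\tP_i:\nabla\bu_i+t\int\cD=t\sum_i\int(\rho_i\theta\dv\bu_i+\rho_i\bF_i\cdot\bu_i).
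\end{equation}
We use Korn's inequality $\|\nabla\bv\|_s\lesssim\|\tD^\circ(\bv)\|_s$ for $\bv\in\mathring W^1_s(\Omega)$, $1<s<\infty$. Together with \eqref{coer} and \eqref{id1} it proves \eqref{kin}.

Integrating \eqref{ene} and using \eqref{id1}, we find $\int_{\partial\Omega}L(\theta)(\theta-\widehat\theta_t)\le t\sum_i\int\rho_i\bF_i\cdot\bu_i$. Hence
\begin{equation}\label{bdry}
\int_{\partial\Omega}(1+\theta)^{l+1}\lesssim A.
\end{equation}
Next test \eqref{ene} with $1/\theta$. Since $\int\bw_i\cdot\nabla\ln\theta=0$ and $\int\rho_i\dv\bu_i\le0$, we obtain
\begin{equation}\label{entr}
\int\frac{\kappa(\theta)|\nabla\theta|^2}{\theta^2}+t\int\frac{\cD}\theta+\int_{\partial\Omega}\frac{L(\theta)\widehat\theta_t}\theta\le\int_{\partial\Omega}L(\theta)\lesssim A^{l/(l+1)}.
\end{equation}

\stage{Stage 2: proof of \eqref{basic}.} For $0<a\le2$, the Poincar\'e and trace inequalities give $\|z\|_{1,2}\lesssim\|\nabla z\|_2+(\int_{\partial\Omega}|z|^a)^{1/a}$. Take $z=\theta^{m/2}$ and $a=2(l+1)/m$. By \eqref{bdry} and \eqref{entr},
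$$\|\theta^{m/2}\|_{1,2}\lesssim A^{m/(2l+2)},\qquad\|\theta\|_{3m}\lesssim A^{1/(l+1)}.$$
With $z=\ln\theta$, $a=1$ and $|\ln\theta|\le\theta+1/\theta$ we get $\|\ln\theta\|_{1,2}\lesssim A$. Finally, Korn's and H\"older's inequalities give
$$t\|\nabla\bu\|_{q_0}^2\lesssim\|\theta\|_{3m}\;t\int\frac\cD\theta\lesssim A.$$

\stage{Stage 3: proof of \eqref{delta}.} Let $R=1+\sum_i\|\rho_i\|_6$. By \eqref{basic}, $A\lesssim1+RA^{1/2}$. Thus $A+\|\theta\|_3\lesssim R^2$, and \eqref{kin} gives $\|\nabla\bu\|_2\lesssim tR^3$. By \eqref{flux},
$$\|\bu_i\otimes\bw_i\|_2\le\|\bu_i\|_6\|\bw_i\|_3\lesssim R^7.$$
Divide \eqref{mome} by $t$ and apply Lemma 3.3. The viscosities are bounded by $C(\delta)$, so
$$\delta R^8\lesssim1+\sum_i\|p_i\|_2\le C(\delta)R^7.$$
Hence $R\le C(\delta)$, and \eqref{delta} follows. $\square$

\section{Solvability of the regularized problem}

\head{Theorem 4.1.} {\it Under the assumptions of Theorem 2.2, Problem $\cH_{\delta,\varepsilon}$ has a strong solution for all $\delta,\varepsilon\in(0,1]$.}

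\head{Proof.} We use the standard linear theory in $C^2$ domains \cite{ADN}, \cite{GT}, \cite{Lb}. The Dirichlet problem for a coercive strongly elliptic system with Lipschitz coefficients obeys $W^1_s$ and $W^2_s$ estimates. The Neumann problem for the Laplacian obeys $W^1_s$ estimates. A scalar conormal problem with H\"older coefficients, H\"older boundary data and right-hand side in $L_s$, $s>3$, obeys a $C^{1,a}$ estimate for some $a>0$.

\stage{Stage 1: the operator.} Let $X$ be the space of pairs $(\bu,\theta)\in C^1(\overline\Omega)$ with $\bu|_{\partial\Omega}=0$. Given $(\bu,\theta)\in X$ and $t\in[0,1]$, find the $\rho_i$ by Lemma 3.2. Use $(\rho_i,\bu,\theta)$ to compute the coefficients and the right-hand sides of \eqref{mome}--\eqref{bce}. In doing so, evaluate $\kappa$ and $L$ at $|\theta|$, and replace $\rho_i\theta\dv\bu_i$ by $\rho_i\theta^+\dv\bu_i$.

Let $\Psi(\bu,\theta,t)$ be the solution of the resulting linear Dirichlet and Robin problems. They are coercive by \eqref{coer} and \eqref{heat}. The linear estimates and uniqueness show that $\Psi:X\times[0,1]\to X$ is compact and continuous. Moreover, $\Psi(\cdot,\cdot,0)\equiv(0,1)$.

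At a fixed point, testing the temperature equation with $\min\{\theta,0\}$ gives $\theta\ge0$. If $\theta$ vanished at a boundary point, we would have $\nabla\theta\cdot\bn\le0$ there, contrary to \eqref{bce}. The strong maximum principle then gives $\theta>0$ on $\overline\Omega$. Thus fixed points with $t>0$ are strong solutions of Problem $\cH^t_{\delta,\varepsilon}$. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, it remains to bound them in $X$ uniformly in $t$.

\stage{Stage 2: higher norms.} The bounds in this stage may depend on $\delta$ and $\varepsilon$. By Lemmas 3.2 and 3.4, $\rho_i$ and $1/\rho_i$ are bounded, $\bw_i$ is bounded in $L_6$, and $p_i$ is bounded in $L_{3m}$. The mollified viscosities have bounded Lipschitz norms.

Equation \eqref{mome} now bounds $\bu$ in $W^1_3$. Hence $\bu$, $\bw_i$ and $\nabla\rho_i$ are bounded in every $L_s$, $s<\infty$. A second use of \eqref{mome} bounds $\bu$ in $W^1_{3m}$. Therefore $h=\cD-\sum_i\rho_i\theta\dv\bu_i$ is bounded in $L_{3m/2}$.

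Test \eqref{ene} with $(\theta-c)^+$, where $c\ge\max\widehat\theta_t$. The convective terms vanish, and
$$\|(\theta-c)^+\|_{1,2}^2\lesssim\int|h|(\theta-c)^+.$$
Since $3m/2>3/2$, Stampacchia's iteration bounds $\theta$ in $L_\infty$. Then \eqref{mome} bounds $\bu$ in every $W^1_s$.

The function $\int_0^\theta\kappa$ solves a Neumann problem for the Laplacian, with right-hand side $t(h-\sum_i\dv(\theta\bw_i))$ and bounded boundary data. So $\theta$ is bounded in every $W^1_s$. The linear estimates finally bound $\bu$ in $W^2_s$ and $\theta$ in $C^{1,a}$. $\square$

\section{Compactness and passage to the limit as $\varepsilon\to0$}

One lemma serves for both limits. It concerns a sequence $(\rho_i^k,\bu_i^k,\theta^k)$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] Strong solutions of Problems $\cH_{\delta,\varepsilon_k}$, where $\delta>0$ is fixed and $\varepsilon_k\to0$.
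\item[(II)] Weak solutions of Problems $\cH_{\delta_k}$, where $\delta_k\to0$, with $\rho_i^k\in L_2(\Omega)$ and $\bu_i^k\in\mathring W^1_2(\Omega)$ for each $k$. Here we put $\bw_i^k=\rho_i^k\bu_i^k$, $\delta=0$ and $\cH_0=\cH$.
\end{enumerate}

\head{Lemma 5.1.} {\it Suppose that:
\begin{enumerate}
\item[\rm(i)] $(\theta^k)^{m/2}$ and $\ln\theta^k$ are bounded in $W^1_2$;
\item[\rm(ii)] $\bu^k$ is bounded in $\mathring W^1_{q_1}$ and the viscosity coefficients are bounded in $L_{q_2}$, where $q_0\le q_1\le2$ and
$$\frac1{q_3}:=\frac1{q_1}+\frac1{q_2}<\min\Big\{\frac23,\frac\gamma{\gamma+1}\Big\};$$
\item[\rm(iii)] $p_i^k$ and $|\bw_i^k|(1+|\bu_i^k|)$ are bounded in $L_\sigma$ for some $\sigma>1$;
\item[\rm(iv)] $p_i^k|\bu_i^k|+|\bw_i^k|(|\bu_i^k|^2+\theta^k)$ is equi-integrable.
\end{enumerate}
Then a subsequence converges almost everywhere to a weak solution of Problem $\cH_\delta$.}

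\head{Proof.} We pass to subsequences without comment.

\stage{Stage 1: immediate limits.} We have $\rho_i^k\rightharpoonup\rho_i$ in $L_\gamma$. Also $\bu^k\to\bu$ weakly in $W^1_{q_1}$, strongly in $L_3$ and almost everywhere. By (i), $\theta^k\to\theta>0$ almost everywhere in $\Omega$ and on $\partial\Omega$, with bounds in $L_{3m}(\Omega)$ and $L_{2m}(\partial\Omega)$.

The viscosities converge almost everywhere to those of the limit problem. Since $q_1'<q_2$, they converge in $L_{q_1'}$. Therefore $\tP_i^k\rightharpoonup\tP_i$ in $L_{q_3}$ and $\tP_i^k\bu_i^k\rightharpoonup\tP_i\bu_i$ in $L_1$. The boundary heat flux converges in $L_1(\partial\Omega)$, because $l+1\le m$. Write
$$\kappa(\theta^k)\nabla\theta^k=\frac{\kappa(\theta^k)\theta^k}{1+(\theta^k)^{m/2}}\,\nabla\Big(\ln\theta^k+\frac2m(\theta^k)^{m/2}\Big).$$
The first factor is bounded in $L_{6m/(m+2)}$, so it converges strongly in $L_2$. Hence the product converges weakly in $L_1$ to $\kappa(\theta)\nabla\theta$.

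In case (I), \eqref{rene} with $b=\rho^2$ and \eqref{delta} give $\varepsilon_k\|\nabla\rho_i^k\|_2^2\le C(\delta)$. Since $H_\delta'(\rho_i^k)\lesssim1+p_i^k$, it follows that
\begin{equation}\label{small}
\varepsilon_k\nabla\rho_i^k\to0\ \text{in }L_2,\qquad\varepsilon_kH_\delta'(\rho_i^k)\nabla\rho_i^k\to0\ \text{in }L_1.
\end{equation}

\stage{Stage 2: strong convergence of the effective viscous fluxes.} We show that
$$F_i^k=p_i^k-\sum_j\nu_{ij}^k\dv\bu_j^k$$
is relatively compact in $L_1$. By equi-integrability it suffices to prove that $\chi F_i^k$ is relatively compact in measure for each $\chi\in C_0^\infty(\Omega)$.

Let $\cR=\Delta^{-1}\dv\dv$ on ${\mathbb R}^3$. This operator is bounded in $L_s$ for $1<s<\infty$ and is of weak type $(1,1)$ \cite{St}. For compactly supported $\phi$ and $\bv$ we have $\cR(\phi\tI)=\phi$ and $\cR\tD(\bv)=\dv\bv$. With $\tA^k=p_i^k\tI+\bu_i^k\otimes\bw_i^k-\tP_i^k$ this gives
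\begin{equation}\label{evf}
\chi F_i^k=\cR(\chi\tA^k)-\cR(\chi\bu_i^k\otimes\bw_i^k)+2\sum_j\big[\cR(\chi\mu_{ij}^k\tD(\bu_j^k))-\chi\mu_{ij}^k\dv\bu_j^k\big].
\end{equation}
By the momentum equation, $\dv(\chi\tA^k)$ is bounded in $L_s$ for some $s>1$. So the first term is bounded in $W^1_s(\Omega)$.

For the second term, let $\bv$ be smooth. Since $\dv\bw_i^k=0$, the sequence
$$\cR(\chi\bv\otimes\bw_i^k)=\Delta^{-1}\dv\big((\bw_i^k\cdot\nabla)(\chi\bv)\big)$$
is bounded in $W^1_\sigma(\Omega)$. Let $W$ be the weak limit of $|\bw_i^k|$. By (iii) and Egorov's theorem,
$$\int|\bw_i^k||\bu_i^k-\bv|\to\int W|\bu_i-\bv|,$$
and the right-hand side is arbitrarily small for a suitable $\bv$.

For the third term, let $a\in C_0^\infty(\Omega)$. The sequence
$$\cR(a\tD(\bu_j^k))-a\dv\bu_j^k=\bu_j^k\cdot\nabla a-\cR(\bu_j^k\otimes\nabla a)$$
converges in $L_2$. We can choose $a$ so that $\lim_k\|\chi\mu_{ij}^k-a\|_{q_1'}$ is arbitrarily small.

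By the weak $(1,1)$ bound, the second and third terms in \eqref{evf} are, for large $k$, arbitrarily close in measure to relatively compact sequences. They are therefore relatively compact in measure, and the claim follows.

\stage{Stage 3: oscillations of the densities.} We prove by induction on $i$ that $\rho_i^k$ and $\dv\bu_i^k$ converge in measure. Assume this for all smaller indices, omit $i$, and let $\nu$ be the limit coefficient $\nu_{ii}$. By \eqref{tri}, (ii) and stage 2,
\begin{equation}\label{strongF}
p^k-\nu\dv\bu^k\quad\text{converges strongly in }L_1.
\end{equation}

Let $\langle\cdot\rangle$ denote integration in $\xi$ against the Young measure of $\rho^k$, so that $\langle\xi\rangle=\rho$. Put $P(\xi)=\pi_\delta(\xi)+\theta\xi$. The sequence $p^k$ is equi-integrable and $p^k-P(\rho^k)\to0$ in measure. Hence $b(\rho^k)p^k\rightharpoonup\langle bP\rangle$ in $L_1$ for bounded continuous $b$.

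Fix a smooth concave function $T$ with $T(\xi)=\xi$ for $\xi\le1$ and $T(\xi)=2$ for $\xi\ge3$. For $K\in{\mathbb N}$ put
$$T_K(\xi)=KT(\xi/K),\qquad z_K=\langle T_K\rangle,\qquad O_K=\big\langle|T_K-T_K(\rho)|^{\gamma+1}\big\rangle.$$
Both $z_K$ and $T_K(\rho)$ tend to $\rho$ in $L_1$ as $K\to\infty$. Let $Z_K$ be the weak limit of $(T_K(\rho^k)-z_K)\dv\bu^k$. By \eqref{strongF},
\begin{equation}\label{cov}
\begin{aligned}
\nu Z_K&=\langle T_KP\rangle-\langle T_K\rangle\langle P\rangle\\
&=\big\langle(P-P(\rho))(T_K-T_K(\rho))\big\rangle+(\langle P\rangle-P(\rho))(T_K(\rho)-z_K)\ge O_K.
\end{aligned}
\end{equation}
Here we used the convexity of $P$, the concavity of $T_K$, and the inequalities $0\le T_K'\le1$ and $|P(\xi)-P(\rho)|\ge|\xi-\rho|^\gamma$.

By Jensen's inequality, $|z_K-T_K(\rho)|^{\gamma+1}\le O_K$. Consequently $\lim_k\|T_K(\rho^k)-z_K\|_{\gamma+1}\le2(\int O_K)^{1/(\gamma+1)}$. The sequence $\nu\dv\bu^k$ is bounded in $L_{q_3}$, and $q_3'<\gamma+1$. So \eqref{cov} gives $\int O_K\lesssim(\int O_K)^{1/(\gamma+1)}$. Thus, uniformly in $K$,
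\begin{equation}\label{osc}
\|z_K-T_K(\rho)\|_{\gamma+1}+\lim_k\|T_K(\rho^k)-z_K\|_{\gamma+1}\le C.
\end{equation}

\stage{Stage 4: renormalization.} Extend all functions by zero. We use the DiPerna--Lions lemma \cite{DL}, \cite{NS} in the following form. Let $\bv\in\mathring W^1_s(\Omega)$, $0\le z\in L_{s'}(\Omega)$, and $\dv(z\bv)=h\in L_1$ in ${\mathbb R}^3$. If $b\in C^1[0,\infty)$ and $b'$ vanishes for large arguments, then
\begin{equation}\label{dl}
\dv(b(z)\bv)+(zb'(z)-b(z))\dv\bv=b'(z)h\quad\text{in }{\mathbb R}^3.
\end{equation}
We claim that for all such $b$
\begin{equation}\label{ren}
\int(\rho b'(\rho)-b(\rho))\dv\bu=0.
\end{equation}
In case (I) we have $\rho\in L_2$ and $\bu\in\mathring W^1_2$, and $\dv(\rho\bu)=0$ by \eqref{small}. So \eqref{dl} applies directly.

In case (II), apply \eqref{dl} to $\rho^k$ and $T_K$, and let $k\to\infty$. This gives $\dv(z_K\bu)=h_K$, where $h_K$ is the weak limit of $(T_K(\rho^k)-\rho^kT_K'(\rho^k))\dv\bu^k$. The factor multiplying $\dv\bu^k$ lies between $0$ and $2K{\bf1}_{\{\rho^k>K\}}$, so its $L_1$ norm is at most $CK^{1-\gamma}$. On $\{z_K\le K/2\}$ it is at most $4|T_K(\rho^k)-z_K|$. By \eqref{osc}, interpolation and $q_1'<\gamma+1$,
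$$\int_{\{z_K\le K/2\}}|h_K|\to0\quad\text{as }K\to\infty.$$
Now apply \eqref{dl} to $z_K$, integrate, and let $K\to\infty$. This proves \eqref{ren}.

If $\psi'\in C_0^\infty(0,\infty)$, the choice $b'(\xi)=-\int_\xi^\infty\psi'(y)y^{-1}dy$ makes $\xi b'-b-\psi$ constant. Thus $\int\psi(\rho)\dv\bu=0$. By uniform approximation, $\int T_K(\rho)\dv\bu=0$.

\stage{Stage 5: strong convergence.} By \eqref{rene} in case (I), and by \eqref{dl} in case (II), $\int T_K(\rho^k)\dv\bu^k\le0$. Hence \eqref{cov} gives
$$\int\frac{O_K}\nu\le\int Z_K\le\int(T_K(\rho)-z_K)\dv\bu.$$
The right-hand side tends to zero by \eqref{osc} and interpolation. Fatou's lemma yields $\langle|\xi-\rho|^{\gamma+1}\rangle=0$. So $\rho^k$ and $p^k$ converge in measure, and by \eqref{strongF} so does $\dv\bu^k$. This completes the induction.

\stage{Stage 6: the limit equations.} In case (I), multiply \eqref{conte} by $\eta H_\delta'(\rho_i)$, \eqref{mome} by $\eta\bu_i$ and \eqref{ene} by $\eta$, then integrate and add. The result is the identity $(\cH3)$ with $(\rho_iE_i+p_i)\bu_i$ replaced by
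$$\Big(\frac{|\bu_i|^2}2+\theta\Big)\bw_i+(H_\delta(\rho_i)+p_i)\bu_i-\varepsilon H_\delta'(\rho_i)\nabla\rho_i.$$
In case (II) the same identity holds by definition, with $\varepsilon=0$ and $\delta_k$ in place of $\delta$. The viscous and heat-flux terms were treated in stage 1, and the last term above vanishes in the limit by \eqref{small}. All other terms in the three balance laws converge in measure. They are equi-integrable by (iii), (iv) and $H_\delta(\rho_i)\lesssim p_i$. Vitali's theorem completes the proof. $\square$

\head{Corollary 5.2.} {\it For each $\delta\in(0,1]$, Problem $\cH_\delta$ has a weak solution with $p_i\in L_2(\Omega)$ and $\bu_i\in\mathring W^1_2(\Omega)$. It satisfies \eqref{basic} and \eqref{kin} with $t=1$ and with constants independent of $\delta$.}

\head{Proof.} Consider the solutions given by Theorem 4.1. By Lemmas 3.2 and 3.4, $p_i$ is bounded in $L_2$, $\rho_i$ in $L_{16}$, $\bu_i$ in $W^1_2$, $\bw_i$ in $L_4$ and $\theta$ in $L_3$, uniformly in $\varepsilon$. These bounds and \eqref{basic} give (i)--(iv) with $q_1=2$ and $q_2=\infty$. Along the subsequence from Lemma 5.1, $\rho_i|\bu_i|$ converges in $L_1$ and $\rho_i(1+\theta)$ in $L_2$. So \eqref{basic} and \eqref{kin} pass to the limit by lower semicontinuity. $\square$

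\section{Estimates for the energy flux up to the boundary}

This section concerns a single momentum equation and uses no constitutive law for the viscous stress. Constants depend only on $\gamma>1$ and on the bounded $C^2$ domain $\Omega$. Put
\begin{equation}\label{tau}
\tau=\frac{\gamma-1}{5\gamma}\in\Big(0,\frac15\Big),\qquad q=\frac2{1+\tau}\in\Big(\frac53,2\Big).
\end{equation}
Then $1/\gamma=1-5\tau$, $2-q=q\tau$, $2/q'=1-\tau$ and $2<q'<3$.

Let $\rho\in L_6(\Omega)$, $p,\tS\in L_2(\Omega)$, $\bu\in\mathring W^1_2(\Omega)$ and $\bg\in L_1(\Omega)$ satisfy
\begin{equation}\label{one}
\dv(\rho\bu\otimes\bu)+\nabla p=\dv\tS+\bg,\qquad\rho\ge0,\qquad p\ge\rho^\gamma.
\end{equation}
Let $E\ge1$ be a number such that
\begin{equation}\label{E}
\int(p+\rho|\bu|^2)+\|\tS\|_q+\|\bg\|_1\le E,\qquad\|\nabla\bu\|_q\le E^{1/4}.
\end{equation}

\head{Theorem 6.1.} {\it There are $s>3$ and $\beta\in(0,3/2)$, depending only on $\gamma$, such that \eqref{one} and \eqref{E} imply
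$$\int\rho|\bu|^s\lesssim E^\beta.$$}

\head{Lemma 6.2.} {\it Suppose in addition that $\|p\|_{1+5\tau/2}\le E$. Then $\int p|\bu|^{s_1}\le C(E)$ for some $s_1=s_1(\gamma)>1$.}

\head{Proof of Theorem 6.1.}
\stage{Stage 1: notation.} Choose a small $d_0\in(0,1]$ and a function $d\in C^2(\overline\Omega)$ with $|\nabla d|\le1$. We require that $d=\dist(\cdot,\partial\Omega)$ where this distance is at most $d_0$, and that $d\ge d_0$ elsewhere. For $y\in\Omega$, $0\le c\le d_0/2$ and $t>0$ define the box
$$B(y,c,t)=\{x\in\Omega:\ c<d(x)<c+t,\ |x-y|^2<t\}.$$
The level surfaces of $d$ near $\partial\Omega$ are uniformly regular, so the coarea formula gives $|B(y,c,t)|\lesssim t^2$.

The tensor $\tT=\rho\bu\otimes\bu+p\tI$ is symmetric and non-negative. With $T_d=\nabla d\cdot\tT\nabla d$ we have
\begin{equation}\label{cs}
|\tT\nabla d|\le(T_d\tr\tT)^{1/2},\qquad p\le T_d\ \text{ on }\{d<d_0\}.
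\end{equation}
By \eqref{one} and \eqref{E}, every Lipschitz field $\bphi$ vanishing on $\partial\Omega$ satisfies
\begin{equation}\label{test}
\int\tT:\nabla\bphi\le E\big(\|\nabla\bphi\|_{q'}+\|\bphi\|_\infty\big).
\end{equation}

\stage{Stage 2: the normal momentum flux in a box.} We claim that
\begin{equation}\label{box}
\int_{B(y,c,t)}(p+T_d)\lesssim Et^{1-\tau}.
\end{equation}
For $t>d_0/2$ this follows from \eqref{E}. For $t\le d_0/2$ put
$$\bz=x-y,\quad h=(d-c)^+,\quad\varpi=t+h+|\bz|^2,\quad\omega=\frac{t+|\bz|^2}{\varpi^2},\quad\bphi=\frac h\varpi\nabla d.$$
On $\{d>c\}$ we have $\nabla(h/\varpi)=\omega\nabla d-2h\varpi^{-2}\bz$ and $h|\bz|\varpi^{-2}\le\sqrt\omega$. By \eqref{cs}, on this set
$$\tT:\nabla\bphi\ge\omega T_d-2(\omega T_d\tr\tT)^{1/2}-C\tr\tT\ge\frac\omega2T_d-C\tr\tT.$$
Also $|\nabla\bphi|\lesssim1/\varpi$ there, while $\bphi=0$ elsewhere. We have $\varpi\ge t$ and $\{d>c,\ \varpi<a\}\subset B(y,c,a)$ for every $a>0$. Summing over dyadic values of $\varpi$ and using $q'>2$, we get
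$$\|\nabla\bphi\|_{q'}\lesssim t^{2/q'-1}=t^{-\tau}.$$
Now \eqref{test} gives $\int_{\{d>c\}}\omega T_d\lesssim Et^{-\tau}$. On $B(y,c,t)$ we have $\omega\ge1/(9t)$ and $p\le T_d$. This proves \eqref{box}.

\stage{Stage 3: blocks, and the kinetic energy on small cubes.} Take a Whitney decomposition of $\Omega$ into dyadic cubes \cite{St}. On a cube of side $r$ we have $c_2r\le d\le c_3r$, with fixed $c_2,c_3>0$. A dyadic cube contained in a Whitney cube will be called a \emph{subcube}.

For each $r$, group the Whitney cubes of side $r$ according to the cell of a grid of mesh $\sqrt r$ that contains their centres. The union $\Pi$ of a non-empty group is a \emph{block of scale $r$}. Its enlargement is
$$\Pi^*=\{x\in\Omega:\ c_2r/2<d(x)<2c_3r,\ \dist(x,\Pi)<\sqrt r\}.$$
Since $r\lesssim1$, the following properties hold.
\begin{itemize}
\item There are at most $C/r$ blocks of scale $r$, because their cells lie within $C\sqrt r$ of $\partial\Omega$.
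\item Each point belongs to at most $C_*$ of the sets $\Pi^*$, counting all scales, where $C_*=C_*(\Omega)$.
\item $\Pi^*\subset B(y,0,Cr)$ for $y\in\Pi$. In particular $|\Pi^*|\lesssim r^2$.
\end{itemize}
For a block of scale $r$ put
$$N=Er^{1-\tau},\qquad K=\int_{\Pi^*}\rho|\bu|^2.$$
By \eqref{box} and \eqref{E},
\begin{equation}\label{N}
\int_{\Pi^*}(p+T_d)\lesssim N,\qquad\int_{\Pi^*}\tr\tT\lesssim\min\{E,N+K\}.
\end{equation}
We claim that every subcube $Q\subset\Pi$ of side $t$ satisfies
\begin{equation}\label{morrey}
\int_Q(p+\rho|\bu|^2)\lesssim\frac tr\big(N+\sqrt{NK}\big).
\end{equation}

Let $\psi$ be a smooth cut-off equal to $1$ on $[c_2,c_3]$ and supported in $(c_2/2,2c_3)$. Let $y$ be the centre of $Q$ and $\bz=x-y$. Put
$$\chi=\psi\Big(\frac dr\Big)\Big(1-\frac{\dist(x,\Pi)}{\sqrt r}\Big)^+,\qquad\bphi=\chi\,\frac{\bz}{t+|\bz|}.$$
The gradient of $\bz/(t+|\bz|)$ is symmetric, and its least eigenvalue is $t/(t+|\bz|)^2$. On $Q$ this is at least $1/(4t)$. By \eqref{cs},
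$$\tT:\nabla\bphi\ge\frac{{\bf1}_Q}{4t}\tr\tT-C\,{\bf1}_{\Pi^*}\Big(\frac{(T_d\tr\tT)^{1/2}}r+\frac{\tr\tT}{\sqrt r}\Big).$$
Since $q'<3$, we have $\|\nabla\bphi\|_{q'}\lesssim1+r^{-1}|\Pi^*|^{1/q'}\lesssim r^{-\tau}$. So \eqref{test} and \eqref{N} give
$$\frac1t\int_Q\tr\tT\lesssim\frac Nr+\frac{\sqrt{N(N+K)}}r+\frac{\sqrt{E(N+K)}}{\sqrt r}.$$
As $Er\lesssim N$, this proves \eqref{morrey}.

\stage{Stage 4: splitting the velocity.} The following is an elementary dyadic form of the trace inequalities for measures with a growth condition (cf.\ \cite{AH}). Let $U$ be a union of Whitney cubes, and let
$$G^q\ge\int_U\big(|\nabla\bu|^q+|\bu/d|^q\big).$$
Let $f\ge0$ satisfy $\int_Qf\le\Gamma h^a$ for all subcubes $Q\subset U$, where $h$ is the side of $Q$ and $0<a\le1$. Then for every $t>0$ there is a splitting $\bu=\bu'+\bu''$ on $U$ with
\begin{equation}\label{split}
\int_U|\bu''|^q\lesssim(tG)^q,\qquad\int_Uf|\bu'|^q\lesssim\Gamma t^{a+q-3}G^q.
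\end{equation}

It suffices to treat one Whitney cube, of side $r$, and then add the estimates. If $r\le t$, take $\bu'=0$. Otherwise let $\bu_{(h)}$ be the function obtained by averaging $\bu$ over each subcube of side $h$. Take $\bu'=\bu_{(t_0)}$, where $t_0\in(t/2,t]$ is dyadic. The first bound in \eqref{split} is Poincar\'e's inequality.

On a subcube $Q$ of side $2h$, the same inequality gives $|\bu_{(h)}-\bu_{(2h)}|^q\lesssim h^{q-3}\int_Q|\nabla\bu|^q$. Also $|\bu_{(r)}|^q\lesssim r^{q-3}G^q$. By Minkowski's inequality,
$$\Big(\int_Uf|\bu'|^q\Big)^{1/q}\lesssim\Gamma^{1/q}G\sum_{t_0\le h\le r}h^{(a+q-3)/q},$$
where $h$ runs over dyadic numbers. Since $a+q<3$, the second bound in \eqref{split} follows.

\stage{Stage 5: reduction to heavy blocks.} Let $3\le s<10/3$. The integral $X=\int\rho|\bu|^s$ is finite, since $\rho,\bu\in L_6$. Let $X_\Pi$ and $X_\Pi^*$ be the integrals of $\rho|\bu|^s$ over $\Pi$ and $\Pi^*$. Call $\Pi$ \emph{heavy} if $X_\Pi>X_\Pi^*/(2C_*)$. The other blocks contribute at most $X/2$, so
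\begin{equation}\label{heavy}
X\le2\sum_{\Pi\text{ heavy}}X_\Pi^*.
\end{equation}
Put $G_\Pi^q=\int_{\Pi^*}(|\nabla\bu|^q+|\bu/d|^q)$. Hardy's inequality and \eqref{E} give
\begin{equation}\label{hardy}
\sum_\Pi G_\Pi^q\lesssim E^{q/4}.
\end{equation}

\stage{Stage 6: a closed inequality on a heavy block.} Fix a heavy block of scale $r$ and write $G=G_\Pi$. Both $G$ and $X_\Pi^*$ are positive. Since $5q\tau<2<s$, there are unique numbers $\mu,v>0$ with
\begin{equation}\label{muv}
\mu v^{5q\tau}=N^{1-5\tau}(rG)^{5q\tau},\qquad\mu v^s=X_\Pi^*.
\end{equation}
They play the roles of a mass and a typical speed. By H\"older's inequality and \eqref{N},
\begin{equation}\label{low}
\int_{\Pi^*}\rho|\bu|^{5q\tau}\le\Big(\int_{\Pi^*}\rho^\gamma\Big)^{1-5\tau}\Big(\int_{\Pi^*}|\bu|^q\Big)^{5\tau}\lesssim\mu v^{5q\tau}.
\end{equation}
Interpolation between the moments of orders $5q\tau$ and $s$ gives $K\lesssim\mu v^2$. By \eqref{morrey}, stage 4 therefore applies with
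$$U=\Pi,\qquad f=\rho|\bu|^2,\qquad a=1,\qquad\Gamma=\frac Cr\big(N+\sqrt{N\mu v^2}\big).$$

If $|\bu|>\lambda$, then $|\bu''|>\lambda/2$ or $|\bu'|>\lambda/2$. In the first case we use H\"older's inequality as in \eqref{low}. In the second we use $\rho\le\lambda^{-2}f$. By \eqref{split}, for all $\lambda,t>0$,
$$\int_{\Pi\cap\{|\bu|>\lambda\}}\rho\lesssim N^{1-5\tau}\Big(\frac{tG}\lambda\Big)^{5q\tau}+\Gamma t^{-q\tau}G^q\lambda^{-2-q}.$$
Introduce
$$\zeta=r^{q-3}(G/v)^q,\qquad Z=\frac{\Gamma r\zeta}{\mu v^2}.$$
For $\lambda=\ell v$ and $t=hr$, the right-hand side above equals
$$\mu\big[(h/\ell)^{5q\tau}+Zh^{-q\tau}\ell^{-2-q}\big].$$
The two terms agree when $(h/\ell)^{6q\tau}=Z\ell^{-4}$, because $q+q\tau=2$. With this choice of $h$,
$$\int_{\Pi\cap\{|\bu|>\ell v\}}\rho\lesssim\mu Z^{5/6}\ell^{-10/3}\quad\text{for all }\ell>0.$$
Use \eqref{low} where $|\bu|\le\ell v$, and integrate the last bound over the higher levels. Since $s<10/3$,
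$$\frac{\mu v^s}{2C_*}<X_\Pi\le C\mu v^s\big(\ell^{s-5q\tau}+Z^{5/6}\ell^{s-10/3}\big).$$
Choose $\ell$ to be a small constant, so that the first term on the right is absorbed. This gives $Z\gtrsim1$, that is, $\mu v^2\lesssim(N+\sqrt{N\mu v^2})\zeta$. By Young's inequality,
\begin{equation}\label{closed}
\mu v^2\lesssim N\zeta^j\quad\text{for }j=1\text{ or }j=2.
\end{equation}

\stage{Stage 7: solving the inequality.} The definitions of $\mu$ and $\zeta$ can be rewritten as
$$\mu=N^{1-5\tau}(r^3\zeta)^{5\tau},\qquad v^2=G^2r^{-1-3\tau}\zeta^{-1-\tau}.$$
Thus \eqref{closed} and \eqref{muv} become
\begin{gather*}
\zeta^{j+1-4\tau}\gtrsim N^{-5\tau}G^2r^{12\tau-1},\\
X_\Pi^*=N^{1-5\tau}G^sr^{15\tau-s(1+3\tau)/2}\,\zeta^{-(s(1+\tau)/2-5\tau)}.
\end{gather*}
The power of $\zeta$ in the second line is negative, so we may insert the first line. With $N=Er^{1-\tau}$ the result is
\begin{equation}\label{block}
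X_\Pi^*\lesssim E^{1-5\tau\sigma_j}\,G_\Pi^{b_j}\,r^{a_j},
\end{equation}
where
\begin{gather*}
\sigma_j=1-\frac{s(1+\tau)/2-5\tau}{j+1-4\tau},\qquad b_j=s-2+2\sigma_j,\\
a_j=1-\tau-\Big(\frac s2-1\Big)(1+3\tau)-\sigma_j(1-7\tau-5\tau^2).
\end{gather*}

\stage{Stage 8: summation.} There are at most $C/r$ blocks of scale $r$. For $b>0$, \eqref{hardy} and H\"older's inequality therefore give
$$\sum_{\Pi\text{ of scale }r}G_\Pi^b\lesssim E^{b/4}\big(1+r^{b/q-1}\big).$$
We insert \eqref{block} into \eqref{heavy} and sum over dyadic $r\lesssim1$. The theorem follows if, for some $s\in(3,10/3)$ and both values of $j$,
\begin{equation}\label{three}
b_j>0,\qquad a_j>0,\qquad a_j+\frac{b_j}q-1>0,\qquad1-5\tau\sigma_j+\frac{b_j}4<\frac32.
\end{equation}
These expressions are continuous in $s$, so it suffices to check \eqref{three} at $s=3$. There
$$\sigma_1=\frac{1-\tau}{4-8\tau}\in\Big(\frac14,\frac13\Big),\qquad\sigma_2=\frac{3-\tau}{6-8\tau}>\frac12,\qquad b_j=1+2\sigma_j>0,$$
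and
$$a_j=\frac{1-5\tau}2-\sigma_j(1-7\tau-5\tau^2).$$
We find
$$a_1>\Big(\frac12-\sigma_1\Big)(1-5\tau)>0,\qquad a_2=\frac{3\tau+28\tau^2-5\tau^3}{6-8\tau}>0.$$
Next, since $\sigma_j>1/4$,
$$a_j+\frac{b_j}q-1=\sigma_j(8\tau+5\tau^2)-2\tau>0.$$
The last inequality in \eqref{three} is equivalent to $\sigma_j(1-10\tau)<1/2$. This is clear for $j=1$. For $j=2$ it reads $(3-\tau)(1-10\tau)<3-4\tau$, that is, $10\tau^2<27\tau$, which is true. $\square$

\head{Proof of Lemma 6.2.} Every subcube $Q$ of side $t$ satisfies
$$\int_Qp\lesssim Et^{1-\tau}.$$
Indeed, let $c=\inf_Qd$. If $c\le d_0/2$, then $Q\subset B(y,c,Ct)$ up to a null set for $y\in Q$, and \eqref{box} applies. Otherwise $Q$ lies in a Whitney cube of side $r\gtrsim1$, and we use \eqref{morrey} with $K\le E$.

Apply \eqref{split} with $U=\Omega$, $f=p$ and $a=1-\tau$. On $\{|\bu''|>\lambda/2\}$ use H\"older's inequality and the bound for $\|p\|_{1+5\tau/2}$. This gives
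$$\int_{\{|\bu|>\lambda\}}p\le C(E)\Big[(t/\lambda)^{5q\tau/(2+5\tau)}+t^{-(1+q)\tau}\lambda^{-q}\Big].$$
For $t=\lambda^{-1/(4\tau)}$ the two terms are powers of $1/\lambda$ with exponents
$$\frac{5+20\tau}{4+14\tau+10\tau^2}\qquad\text{and}\qquad\frac{3q-1}4.$$
Both exceed $1$ by \eqref{tau}. Any $s_1>1$ smaller than both has the required property. $\square$

\section{Passage to the limit as $\delta\to0$ and proof of Theorem 2.2}

Take the solutions of Corollary 5.2 and omit the index $\delta$. We verify the hypotheses of Lemma 5.1 in case (II). Put $\bg_i=\rho_i\bF_i+\bJ_i$. All the norms estimated below are finite for each $\delta$, and all constants are independent of $\delta$.

\stage{Stage 1: uniform estimates in case {\rm(a)}.} Let $\tau$ and $q$ be as in \eqref{tau}. The condition on $m$ in (a) is equivalent to
\begin{equation}\label{condm}
\frac1{q_0}+\frac\alpha{3m}\le\frac1q.
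\end{equation}
Put $V=1+\sum_i(\int\rho_i|\bu_i|^3)^{1/3}$. Since the masses are fixed, $A\lesssim V$ and $\int\rho_i|\bu_i|^2\lesssim V^2$. By \eqref{basic} and \eqref{condm},
$$\|\nabla\bu\|_q\lesssim V^{1/2},\qquad\|\tP_i\|_q\lesssim V^{\alpha+1/2}\le V^2,\qquad\|\theta\|_1+\|\bg_i\|_1\lesssim V.$$
For $a>1$ define $\sigma\in(1,3/2)$ by $1/\sigma=2/3+1/(3a)$. H\"older's inequality and Lemma 3.3 give
\begin{equation}\label{pV}
\|\rho_i|\bu_i|^2\|_\sigma+\|p_i\|_\sigma\lesssim V^2\big(1+\|\rho_i\|_a^{1/3}\big).
\end{equation}

Interpolation between $L_1$ and $L_\gamma$ gives $\|\rho_i\|_a^{1/3}\lesssim\|p_i\|_1^\eta$, where $\eta\to0$ as $a\to1$. Let $\beta<3/2$ be as in Theorem 6.1, and fix $a$ so close to $1$ that $2\beta<3(1-\eta)$. By \eqref{pV}, $\|p_i\|_1\lesssim V^{2/(1-\eta)}$. Hence each constituent satisfies \eqref{one} and \eqref{E} with $\tS=\tP_i$ and $E=CV^{2/(1-\eta)}$. Theorem 6.1 yields
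$$V^3\lesssim1+\sum_i\int\rho_i|\bu_i|^s\lesssim V^{2\beta/(1-\eta)}.$$
Thus $V$, $A$ and $\int\rho_i|\bu_i|^s$ are bounded.

Use \eqref{pV} again with $a=(3\gamma-1)/2$. Then $\sigma=1+5\tau/2$ and $a=\gamma\sigma$, so $\|\rho_i\|_a\le\|p_i\|_\sigma^{1/\gamma}$. It follows that $p_i$ and $\rho_i|\bu_i|^2$ are bounded in $L_\sigma$. Lemma 6.2 now bounds $\int p_i|\bu_i|^{s_1}$.

This proves (i) and (iii). Condition (ii) holds with $q_1=q_0$ and $q_2=3m/\alpha$ (infinite if $\alpha=0$), by \eqref{condm} and
$$\frac1q=\frac{6\gamma-1}{10\gamma}<\min\Big\{\frac23,\frac\gamma{\gamma+1}\Big\}.$$
The comparison with $\gamma/(\gamma+1)$ amounts to $(4\gamma-1)(\gamma-1)>0$. Finally, for measurable $U\subset\Omega$ and $\lambda>0$,
$$\int_U\big(\rho_i|\bu_i|^3+p_i|\bu_i|\big)\le\int_U(\lambda^3\rho_i+\lambda p_i)+C\big(\lambda^{3-s}+\lambda^{1-s_1}\big).$$
Since $s>3$, $s_1>1$ and $\rho_i\theta\le p_i$, this proves (iv).

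\stage{Stage 2: uniform estimates in case {\rm(b)}.} Here the viscosities are bounded, and we apply Lemma 3.3 three times. Put
$$\gamma_0=\min\{\gamma,3\}\in[2,3],\qquad q_*=\frac{6m}{m+1},\qquad b=\frac{3(\gamma_0+1)}{2(\gamma_0-1)}.$$
Then $\rho_i^{\gamma_0}\le1+p_i$ and $W^1_{q_0}\subset L_{q_*}$. Condition (b) says that $m>(\gamma_0+1)/(3\gamma_0-5)$, which is equivalent to $q_*>b$.

\stage{Stage 2.1: a bound for $A$.} We have $1/\gamma_0+2/q_*<1/\gamma_0+2/b\le1$. Choose $a\in(1,\gamma_0)$ and $\sigma\in(1,3/2)$ with $1/a+2/q_*\le1/\sigma$, and put $R=1+\sum_i\|\rho_i\|_a$. By \eqref{basic}, $\|\rho_i|\bu_i|^2\|_\sigma\lesssim RA$. Hence $A\lesssim(RA)^{1/2}$, that is, $A\lesssim R$.

Lemma 3.3 now gives $\|p_i\|_\sigma\lesssim R^2$. By interpolation with the mass, for some $c<1$,
$$R^{\gamma_0}\lesssim\Big(1+\sum_i\|p_i\|_1\Big)^c\lesssim R^{2c}.$$
So $R$ and $A$ are bounded. This gives (i), together with bounds for $\|\theta\|_{3m}$ and $\|\bu\|_b$.

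\stage{Stage 2.2: a bound for $\|\nabla\bu\|_2$.} Now take
$$a=\frac{6(\gamma_0+1)}{13-3\gamma_0},\qquad\sigma=\frac a{\gamma_0}\in(1,2],\qquad R=1+\sum_i\|\rho_i\|_a.$$
Condition (b) gives $1/a+1/(3m)<1/2$. By \eqref{kin} and interpolation with the mass, $\|\nabla\bu\|_2\lesssim R^c$ for some $c<1$. Since $1/\sigma=1/a+(\gamma_0-1)/6+(3-\gamma_0)/b$,
$$\|\rho_i|\bu_i|^2\|_\sigma\le\|\rho_i\|_a\|\bu_i\|_6^{\gamma_0-1}\|\bu_i\|_b^{3-\gamma_0}\lesssim R^{1+c(\gamma_0-1)}.$$
Lemma 3.3 gives $R^{\gamma_0}\lesssim R^{1+c(\gamma_0-1)}$. Thus $R$ and $\|\nabla\bu\|_2$ are bounded, and (ii) holds with $q_1=2$, $q_2=\infty$.

\stage{Stage 2.3: a bound for the pressures.} Take $a=3(\gamma_0-1)$ and $\sigma=a/\gamma_0\in[3/2,2]$, so that $1/\sigma=1/a+1/3$. Then
$$\|\rho_i|\bu_i|^2\|_\sigma+\|p_i\|_\sigma\lesssim1+\|\rho_i\|_a\lesssim1+\|p_i\|_\sigma^{1/\gamma_0}.$$
So $p_i+\rho_i|\bu_i|^2$ is bounded in $L_\sigma$, and its product with $|\bu_i|$ is bounded in $L_{6/5}$. This proves (iii) and (iv). If $\gamma\ge3$, then $\sigma=2$ and $\rho_i$ is bounded in $L_{2\gamma}$.

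\stage{Stage 3: conclusion.} In both cases Lemma 5.1 applies along a sequence $\delta_k\to0$ and gives a weak solution of Problem $\cH$. In case (b), the bounds of stages 2.2 and 2.3 pass to the limit by weak lower semicontinuity. Theorem 2.2 is proved. $\square$

\end{document}
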